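\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
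\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Atiyah and Todd classes of an integrable distribution]{A short comparison of the Atiyah and Todd classes of an integrable distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrable distribution $F\subset T_\K M$, with $\K=\R$ or $\C$, defines both a DG manifold $(F[1],d_F)$ and a Lie pair $(T_\K M,F)$. Chen, Xiang and Xu proved that the two have the same Atiyah, scalar Atiyah and Todd classes. We give a short, self-contained proof. It exhibits an affine connection on $F[1]$ whose Atiyah cocycle is that of the Lie pair bordered by zeros, so that all three comparisons hold already for cocycles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A holomorphic vector bundle carries a holomorphic connection exactly when its Atiyah class vanishes \cite{Atiyah}. The work of Kapranov \cite{Kap} and Kontsevich \cite{Kon} tied this class, and the Todd class built from it, to Lie theory. Both classes have since been defined in two wider settings. Chen, Sti\'enon and Xu \cite{CSX} treated Lie pairs, which covers Molino's class of a foliation \cite{Molino}. Mehta, Sti\'enon and Xu \cite{MSX} treated DG manifolds.

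Integrable distributions belong to both settings. Let $\K$ be $\R$ or $\C$, let $F$ be a subbundle of $T_\K M=TM\otimes_\R\K$ whose sections are closed under the Lie bracket, and put $B=T_\K M/F$. Then $(F[1],d_F)$ is a DG manifold, $(T_\K M,F)$ is a Lie pair, and $B$ is an $F$-module through the Bott connection. The following two theorems are due to Chen, Xiang and Xu \cite{CXX}, the second being their main result. We prove them in Sections~\ref{sec:coh} and~\ref{sec:classes}.

\begin{Thm}\label{thm:iso}
For all $m,n\geq0$ there are canonical isomorphisms
\[
\Phi\colon \Ha^\bullet\big(\T^n_m(T(F[1])),L_{d_F}\big)\xrightarrow{\ \cong\ }
\Ha^\bullet_{\CE}\big(F,B^{\otimes n}\otimes(B^\vee)^{\otimes m}\big),
\]
where $\T^n_m$ denotes $(n,m)$-tensor fields. They are compatible with tensor products.
\end{Thm}

\begin{Thm}\label{thm:main}
The isomorphisms $\Phi$ carry the classes of the DG manifold $(F[1],d_F)$ to those of the Lie pair $(T_\K M,F)$:
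\begin{enumerate}
\item $\Phi(\alpha_{F[1]})=\alpha_B$ for the Atiyah classes;
\item $\Phi(c_k(F[1]))=c_k(B)$ for the scalar Atiyah classes, $k\geq1$;
\item $\Phi(\Td_{F[1]})=\Td_B$ for the Todd classes.
\end{enumerate}
\end{Thm}

For a complex manifold $X$ and $F=T^{0,1}_X$, the target of $\Phi$ is the Dolbeault cohomology of the holomorphic tensor bundles, and $\alpha_B$ is the classical Atiyah class \cite{CSX}. Thus the DG manifold $(T^{0,1}_X[1],\bar\partial)$ recovers the Atiyah class of $X$ and its Todd class in $\bigoplus_k\Ha^{k,k}(X)$.

We know three earlier proofs of Theorem~\ref{thm:main}. The original one \cite{CXX} writes down a contraction, stated earlier by Vitagliano \cite{Vit}, and checks its identities on generators. It then computes one block of the Atiyah cocycle. The other blocks are handled by a homotopy between supertrace and trace, and the Todd class by multiplicative sequences. Xiang \cite{Xiang} obtains the theorem within a study of regular Lie algebroids, using the adjoint representation up to homotopy, its basic curvature, and the homological perturbation lemma. Liao \cite{Liao} extends the theorem to all Lie pairs, using the perturbation lemma to rebuild a contraction of Sti\'enon, Vitagliano and Xu \cite{SVX}.

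Here we read off all of Theorem~\ref{thm:main} from a statement about cocycles. Let $\pi\colon F[1]\to M$ be the projection, and let $\phi\colon T(F[1])\to\pi^*B$ be its tangent map taken modulo $F$.

\begin{Thm}\label{thm:cocycle}
Let $D$ be a connection on $B$ extending the Bott connection, with Atiyah cocycle $R^D$. There are a decomposition $T(F[1])\cong\pi^*B\oplus\ker\phi$ of DG vector bundles and an affine connection on $F[1]$ whose Atiyah cocycle is the endomorphism-valued $1$-form
\[
\begin{pmatrix}\phi^*R^D&0\\0&0\end{pmatrix}.
\]
\end{Thm}

The proof contains a single coordinate computation, the fact that pull-back along $\pi$ commutes with the covariant exterior derivative. Applied to the torsion of $D$, it shows that $\phi$ is a cochain map. Applied to the curvature of $D$, it gives the Atiyah cocycle of $\pi^*B$. The rest is formal: an obvious homotopy contracts $\ker\phi$, and the same homotopy turns an arbitrary connection into one with zero Atiyah cocycle on $\ker\phi$. No perturbation lemma, basic curvature, trace homotopy or multiplicative sequence is needed.

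Several ingredients come from earlier work, although every step is proved below. The map $\phi$, the homotopy $h$ and the formula for $\Phi$ are those of \cite{Vit,CXX}. Recovering a contraction from its homotopy alone is a standard device \cite{BL}, also used in \cite{Liao}. Xiang \cite{Xiang} uses a direct sum of connections to show that Atiyah classes are invariant under contractions, and our connection refines this by also removing the block of the complement. Atiyah classes of Lie pairs are related to DG vector bundles such as $\pi^*B$ in \cite{CCN,BLav}, and we claim no novelty for Lemma~\ref{lem:curv} in cohomology.

\medskip
\noindent\textbf{Notations.}
Put $A=\Omega_F^\bullet=\Gamma(\wedge^\bullet F^\vee)$, the algebra of functions on $F[1]$, and $Q=d_F$. For a vector bundle $E$ over $M$, the sections of $\pi^*E$ form the module $\Omega_F^\bullet(E)=A\otimes_{C^\infty(M,\K)}\Gamma(E)$. Bundle maps and forms on $M$ are extended $A$-multilinearly to these modules. The two DG $A$-modules to be compared are
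\[
\XX=\big(\Der(A),\,L_Q=[Q,-]\big),\qquad \B=\big(\Omega_F^\bullet(B),\,d_B\big).
\]
Here $d_B$ is the Chevalley--Eilenberg differential of the Bott connection $\nabla^{\Bott}_V\pr_BU=\pr_B[V,U]$, where $V\in\Gamma(F)$ and $U\in\Gamma(T_\K M)$. We follow the Koszul sign rule and sum over repeated indices.

For a homogeneous $\K$-linear map $t$ between complexes, put
\[
\delta t=d\circ t-(-1)^{\abs t}\,t\circ d .
\]
Bilinear maps are regarded as linear maps on a tensor product. The operator $\delta$ squares to zero, preserves $A$-linearity, and is a derivation of compositions and of tensor products. Two $A$-linear cocycles are \emph{homotopic} if they differ by $\delta$ of an $A$-linear map. By the derivation property, compositions and tensor products respect this relation.

For $\E=\XX$ or $\B$, we write $(n,m)$-tensors as $A$-linear maps:
\[
\T^n_m(\E)=\big(\Hom_A(\E^{\otimes m},\E^{\otimes n}),\,\delta\big),
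\]
with tensor powers over $A$. For $\E=\XX$ the differential is the Lie derivative along $Q$. For $\E=\B$ this is the Chevalley--Eilenberg complex of the $F$-module $B^{\otimes n}\otimes(B^\vee)^{\otimes m}$.

\section{Cohomology of tensor fields on \texorpdfstring{$F[1]$}{F[1]}}\label{sec:coh}

\subsection{Pulling back a connection}
Let $x^i$ be local coordinates on $M$, and let $e_r$ be a local frame of $F$ with dual frame $\xi^r$. The tangent map $\pi_*\colon\XX\to\Omega_F^\bullet(T_\K M)$ restricts a derivation to $C^\infty(M,\K)$. Locally,
\[
\pi_*\X=\X^i\otimes\partial_i\quad\text{with }\X^i=\X(x^i),\qquad\text{and}\qquad \pi_*Q=\xi^r\otimes e_r .
\]
By definition, $\phi=\pr_B\circ\pi_*\colon\XX\to\B$.

Fix a $T_\K M$-connection $D$ on $B$ that extends the Bott connection. Its pull-back to $\pi^*B$ is given by
\[
\bar D_\X(a\otimes Z)=\X(a)\otimes Z+(-1)^{\abs\X\abs a}\,a\X^i\otimes D_{\partial_i}Z,
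\qquad a\in A,\ Z\in\Gamma(B).
\]
Since $\pi_*Q=\xi^r\otimes e_r$ and $D_{e_r}=\nabla^{\Bott}_{e_r}$, we have $\bar D_Q=d_B$.

\begin{lemma}\label{lem:cartan}
Let $\theta$ be a $B$-valued $1$-form on $M$, with covariant exterior derivative $d^D\theta$, and put $\bar\theta=\theta\circ\pi_*\colon\XX\to\B$. For every $\X\in\XX$,
\[
d_B\big(\bar\theta(\X)\big)-\bar\theta(L_Q\X)-(-1)^{\abs\X}\bar D_\X\big(\bar\theta(Q)\big)
=\xi^r\,(d^D\theta)(e_r,\pi_*\X).
\]
\end{lemma}

\begin{proof}
Write $\theta=dx^k\otimes\theta_k$ locally. Since $\abs{\X^k}=\abs\X$, any two vector fields satisfy
\[
\bar D_\Y\big(\bar\theta(\X)\big)=\Y(\X^k)\otimes\theta_k+\Y^i\X^k\otimes D_{\partial_i}\theta_k .
\]
Graded antisymmetrization gives
\[
\bar D_\Y\big(\bar\theta(\X)\big)-(-1)^{\abs\X\abs\Y}\bar D_\X\big(\bar\theta(\Y)\big)
=\bar\theta([\Y,\X])+\Y^i\X^k\otimes(D_{\partial_i}\theta_k-D_{\partial_k}\theta_i).
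\]
The last term is $(d^D\theta)(\pi_*\Y,\pi_*\X)$. Now take $\Y=Q$.
\end{proof}

\subsection{The contraction}

\begin{lemma}\label{lem:split}
The map $\phi$ is a cochain map. There are an $A$-linear cochain map $\psi\colon\B\to\XX$ and an $A$-linear map $h\colon\XX\to\XX$ of degree $-1$ such that
\begin{equation}\label{eq:split}
\phi\psi=\id_\B,\qquad \psi\phi+\delta h=\id_\XX .
\end{equation}
In particular $\XX=\psi(\B)\oplus\N$ as DG modules, where $\N=\ker\phi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cartan} to $\theta=\pr_B$, so that $\bar\theta=\phi$. We have $\phi(Q)=0$. For $V\in\Gamma(F)$ and $U\in\Gamma(T_\K M)$ we also have
\[
(d^D\pr_B)(V,U)=D_V\pr_BU-\pr_B[V,U]=0 .
\]
Hence $d_B\phi=\phi L_Q$.

Let $\iota_V\in\XX$ be contraction with $V\in\Gamma(F)$, and let $\iota(a\otimes V)=(-1)^{\abs a}a\,\iota_V$ be the $A$-linear extension of $V\mapsto\iota_V$. The sequence
\[
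0\longrightarrow\Omega_F^\bullet(F)\xrightarrow{\ \iota\ }\XX\xrightarrow{\ \pi_*\ }\Omega_F^\bullet(T_\K M)\longrightarrow0
\]
is exact, because $\XX$ is locally free on the $\partial/\partial x^i$ and the $\partial/\partial\xi^r=\iota_{e_r}$. The vector field $\ell_V=L_Q\iota_V$ satisfies $\pi_*\ell_V=V$. Therefore $\phi$ is onto, and $\N$ is generated by the $\iota_V$ and the $\ell_V$.

Choose a projection $\pr_F\colon T_\K M\to F$ and put $h=\iota\circ\pr_F\circ\pi_*$. Then $h\iota_V=0$ and $h\ell_V=\iota_V$. So the $A$-linear cochain map $\delta h=L_Qh+hL_Q$ fixes $\iota_V$. It therefore also fixes $\ell_V=L_Q\iota_V$, and hence all of $\N$. Consequently $\id-\delta h=\psi\phi$ for a unique map $\psi$, which is an $A$-linear cochain map because $\phi$ and $\id-\delta h$ are. Finally, $\phi h=0$ gives $\phi\circ\delta h=0$. Thus $\phi\psi\phi=\phi$, and $\phi\psi=\id$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
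Define cochain maps $\Phi\colon\T^n_m(\XX)\to\T^n_m(\B)$ and $\Psi\colon\T^n_m(\B)\to\T^n_m(\XX)$ by
\[
\Phi(t)=\phi^{\otimes n}\circ t\circ\psi^{\otimes m},\qquad
\Psi(t)=\psi^{\otimes n}\circ t\circ\phi^{\otimes m}.
\]
They respect tensor products, and $\Phi\Psi=\id$. By \eqref{eq:split}, $\psi\phi$ is homotopic to the identity, so $\Psi\Phi(t)$ is homotopic to $t$ for each cocycle $t$. Hence $\Phi$ is an isomorphism in cohomology.

If $\psi'$ is any $A$-linear cochain map with $\phi\psi'=\id$, then \eqref{eq:split} gives $\psi'=\psi+\delta(h\psi')$. So the isomorphism depends only on $\phi$, which involves no choice. \qed

\medskip
Both maps commute with permutations of tensor factors, so they restrict to alternating tensors. On forms, $\Psi$ is the algebra morphism $\phi^*\colon\Omega_F^\bullet(\wedge^\bullet B^\vee)\to\Omega^\bullet(F[1])$. In particular $\Phi\phi^*=\id$.

\begin{remark}
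This is the isomorphism of \cite{CXX}. It is defined there by the same formula, with the same $\phi$ and an explicit $A$-linear cochain map $\psi_j$ right inverse to $\phi$. We have just seen that all such right inverses give the same isomorphism.
\end{remark}

\section{Comparison of the characteristic classes}\label{sec:classes}

\subsection{The classes of the DG manifold and of the Lie pair}
We recall the definitions from \cite{MSX,CSX}. A connection on $\E=\XX$ or $\B$ is a $\K$-bilinear map $\nabla\colon\XX\times\E\to\E$ of degree $0$ that is $A$-linear in the first argument and satisfies
\[
\nabla_\X(ae)=\X(a)e+(-1)^{\abs\X\abs a}a\nabla_\X e .
\]
Connections exist by a partition of unity. The \emph{Atiyah cocycle} of $\nabla$ is
\[
(\delta\nabla)(\X,e)=d(\nabla_\X e)-\nabla_{L_Q\X}\,e-(-1)^{\abs\X}\nabla_\X(de).
\]
It is $A$-bilinear by the Leibniz rule.

Let $P(x)=x/(1-e^{-x})$. For an affine connection $\nabla$, that is, a connection on $\XX$, regard $\alpha=\delta\nabla\in\T^1_2(\XX)$ as an endomorphism-valued $1$-form. The classes of $F[1]$ are
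\[
\alpha_{F[1]}=[\alpha],\qquad
c_k(F[1])=\frac1{k!}\Big(\frac{i}{2\pi}\Big)^k[\str\alpha^k],\qquad
\Td_{F[1]}=[\Ber P(\alpha)].
\]
Powers combine the wedge product with composition, and for $\K=\R$ the $c_k$ are taken in complexified cohomology. Any $\nabla$ may be used. Indeed, two connections differ by a tensor, products and supertraces are cochain maps, and $\Ber P(\alpha)=\exp\str\log P(\alpha)$.

The curvature $(d^D)^2$ of $D$ vanishes on $F\times F$, because the Bott connection is flat. So it defines the Atiyah cocycle $R^D\in\Omega^1_F(B^\vee\otimes\operatorname{End}B)\subset\T^1_2(\B)$ of the Lie pair:
\[
R^D(\pr_BU,Z)=\xi^r\otimes\big(D_{e_r}D_UZ-D_UD_{e_r}Z-D_{[e_r,U]}Z\big)
\]
for $U\in\Gamma(T_\K M)$ and $Z\in\Gamma(B)$. The classes of the Lie pair, which do not depend on $D$, are
\[
\alpha_B=[R^D],\qquad
c_k(B)=\frac1{k!}\Big(\frac{i}{2\pi}\Big)^k\big[\tr\,(R^D)^k\big],\qquad
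\Td_B=[\det P(R^D)].
\]

\subsection{An adapted connection}

\begin{lemma}\label{lem:curv}
The Atiyah cocycle of $\bar D$ is $\delta\bar D=R^D\circ(\phi\otimes\id)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cartan} to $\theta=DZ$ with $Z\in\Gamma(B)$. Then $\bar\theta(\X)=\bar D_\X Z$ and $\bar\theta(Q)=d_BZ$, so the left side is $(\delta\bar D)(\X,Z)$. Since $d^D\theta=(d^D)^2Z$, the right side is $R^D(\phi\X,Z)$. Both expressions are $A$-bilinear, and $\Gamma(B)$ generates $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocycle}]
Take any affine connection $\nabla^0$ on $F[1]$ and set
\[
\nabla=\psi\circ\bar D\circ(\id\otimes\phi)+\delta(h\circ\nabla^0).
\]
Expanding the second summand gives
\[
\nabla_\X\Y=\psi\big(\bar D_\X\phi\Y\big)+(\delta h)\big(\nabla^0_\X\Y\big)-h\big((\delta\nabla^0)(\X,\Y)\big).
\]
All three terms are $A$-linear in $\X$, and the third is also $A$-linear in $\Y$. When $\Y$ is replaced by $a\Y$, the first two produce the Leibniz term $\X(a)(\psi\phi+\delta h)\Y=\X(a)\Y$. So $\nabla$ is an affine connection. Since $\delta^2=0$ and $\phi,\psi$ are cochain maps, Lemma~\ref{lem:curv} yields
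\begin{equation}\label{eq:key}
\alpha=\delta\nabla=\psi\circ\delta\bar D\circ(\id\otimes\phi)=\psi\circ R^D\circ(\phi\otimes\phi)=\Psi(R^D).
\end{equation}
Thus $\alpha(\X,\psi Z)=\psi\big(R^D(\phi\X,Z)\big)$ for $Z\in\B$, and $\alpha(\X,\Y)=0$ for $\Y\in\N$. This is the asserted block form with respect to $\XX=\psi(\B)\oplus\N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We compute the classes of $F[1]$ with the connection just constructed. By \eqref{eq:key}, $\Phi(\alpha)=\Phi\Psi(R^D)=R^D$, which proves (1).

Let $Z_s$ be a local frame of $B$. The $\psi Z_s$, together with the frame $\ell_{e_r},\iota_{e_r}$ of $\N$, form a local frame of $T(F[1])$. In this frame, since $\phi^*$ is an algebra morphism and $P(0)=1$,
\[
\alpha^k=\begin{pmatrix}\phi^*(R^D)^k&0\\0&0\end{pmatrix}\quad(k\geq1),\qquad
P(\alpha)=\begin{pmatrix}\phi^*P(R^D)&0\\0&\id\end{pmatrix}.
\]
The $\psi Z_s$ have degree $0$, so on the upper block the supertrace is the trace and the Berezinian is the determinant. Hence
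\[
\str\alpha^k=\phi^*\tr\,(R^D)^k,\qquad \Ber P(\alpha)=\phi^*\det P(R^D).
\]
Applying $\Phi$ and using $\Phi\phi^*=\id$ proves (2) and (3). \qed

\end{document}
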